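\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[subsection]

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\sF}{\mathsf F}
\newcommand{\sV}{\mathsf V}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\length}{length}

\begin{document}
\title[Selmer groups of Frobenius twists]{A short proof of Tan's formulas for the Selmer groups of Frobenius twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

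\begin{abstract}
Let $A$ be an ordinary semistable elliptic curve over a global function field of characteristic $p$. Tan determined how the $p$-power Selmer groups and the elementary $\mu$-invariants grow when $A$ is replaced by its Frobenius twist. We give a short proof, with sharper error terms, that needs no conductor computation and neither Poitou--Tate nor Cassels--Tate duality.
\end{abstract}
\maketitle

\section{Introduction}\label{s:int}

Let $K$ be a global function field of characteristic $p$ with constant field $\F_q$, and let $A/K$ be an elliptic curve. Raising the coefficients of a Weierstrass equation to the $p$th power produces the Frobenius twist $A^{(p)}$. Tan \cite{tan23} showed that this operation enlarges the $p$-power Selmer groups by an amount that can be read from the discriminant. In this note we give a short proof of his results.

\subsection{The main results}\label{su:main}
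Throughout, $A/K$ is \emph{ordinary} and \emph{everywhere semistable}, with minimal discriminant divisor $\Delta_{A/K}$. Put
$$D:=\frac{(p-1)\deg\Delta_{A/K}}{12}\cdot\log_pq .$$
Let $k$ be the field generated over $K$ by the points of order $p$ of $A^{(p)}$. Let $\eth$ be the set of bad places of $A$, except that for $p=2$ we leave out the non-split places whose component group has even order. Let $\eth_0$ consist of the places in $\eth$ that split completely in $k$. Finally, let $\hslash$ be the $\F_p$-dimension of the group of characters $G_k\to\Z/p\Z$ that are unramified everywhere and locally trivial above $\eth$.

\begin{proposition}\label{p:sel}
For every $\nu\geq0$ we have
$$\log_p|\Sel_{p^{\nu+1}}(A^{(p)}/K)|=D+\log_p|\Sel_{p^\nu}(A/K)|+\epsilon(\nu),$$
where $-|\eth_0|\leq\epsilon(\nu)\leq2\hslash+|\eth_0|$.
\end{proposition}

The case $\nu=0$ gives \cite[Proposition 1]{tan23}, and the case $\nu\geq1$ gives \cite[Proposition 2]{tan23}. The upper bound there is $2\hslash+1+|\eth_0|$, and the lower bound for $\nu\geq1$ is $-2\hslash-3|\eth_0|$. As in Tan's proof, the error term may depend on $\nu$.

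Next let $L/K$ be a $\Z_p^d$-extension, $d\geq1$, ramified at only finitely many places, all of them \emph{ordinary}, that is, good ordinary or multiplicative. Put $\Gamma=\Gal(L/K)$ and $\Lambda=\Z_p[[\Gamma]]$. The localization $R=\Lambda_{(p)}$ is a discrete valuation ring with uniformizer $p$. So for a finitely generated $\Lambda$-module $Z$ we can write
$$Z_R:=Z\otimes_\Lambda R\simeq R^{\rho}\oplus R/p^{\alpha_1}\oplus\cdots\oplus R/p^{\alpha_m},\qquad\alpha_i\geq1 .$$
If $Z$ is torsion, that is, $\rho=0$, then the $p^{\alpha_i}$ are its \emph{elementary $\mu$-invariants} and $m$ is its \emph{$\mu$-rank}. Otherwise the $\mu$-rank is taken to be $\infty$.

Let $X$ and $X^{(p)}$ be the Pontryagin duals of $\Sel_{p^\infty}(A/L)$ and $\Sel_{p^\infty}(A^{(p)}/L)$. Let $\eth_1$ consist of the places in $\eth$ that split completely in $kL$.

\begin{proposition}\label{p:lower}
The module $X^{(p)}$ has $\mu$-rank at least $D-|\eth_1|$.
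\end{proposition}

Let $K_n$ be the fixed field of $\Gamma_n=\Gamma^{p^n}$, let $\mathfrak w_n$ be the $p$-completion of the divisor class group of $kK_n$, and let $\mathfrak w_L=\varprojlim\mathfrak w_n$. This is a finitely generated torsion $\Lambda$-module, and its characteristic ideal is generated by a Stickelberger element $\Theta_L$ \cite{crw87}. Thus $p\nmid\Theta_L$ means that $(\mathfrak w_L)_R=0$.

\begin{proposition}\label{p:mu}
Assume that either
\begin{enumerate}
\item[(a)] $L$ contains the constant $\Z_p$-extension of $K$, or
\item[(b)] $p\nmid\Theta_L$ and $\eth_1=\emptyset$.
\end{enumerate}
Then $X^{(p)}_R$ is a direct sum of exactly $D$ non-zero cyclic $R$-modules, and
$$X_R\simeq p\,X^{(p)}_R .$$
In particular, if $X^{(p)}$ is torsion, with elementary $\mu$-invariants $p^{\alpha_1},\dots,p^{\alpha_m}$, then $m=D$, and the elementary $\mu$-invariants of $X$ are the $p^{\alpha_i-1}$ with $\alpha_i>1$.
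\end{proposition}

These two statements give Propositions 3, 4 and 5 of \cite{tan23}. In case (a) the modules are known to be torsion, by \cite{ot09} and \cite[Theorem 2]{tan14} (applied over $K\F_{q^2}$ if a ramified place is non-split). In case (b), Tan's proof passes through a lemma that assumes them to be torsion. The examples in \S\ref{su:ex}, on which no proof depends, show that torsion does not follow from (b) and that $\epsilon(\nu)$ does vary with $\nu$.

\subsection{Notation}\label{su:not}
Cohomology is flat cohomology, which for smooth groups over a field is Galois cohomology. We write $\dim$ for $\dim_{\F_p}$. At a place $v$ we have the ring of integers $\cO_v$, a uniformizer $\pi_v$ and the residue field $\F_v$, of order $q_v$.

Write $B=A^{(p)}$. Let $\sF:A\to B$ and $\sV:B\to A$ be the Frobenius and the Verschiebung, and put $C=\ker\sF$, $E=\ker\sV$. These groups have order $p$ and are Cartier dual to each other; $C$ is connected and $E$ is \'etale. The group $\Phi=\Gal(k/K)$ acts on $E(k)$ through a faithful character $c:\Phi\to\F_p^*\subset\Z_p^*$. Its order is prime to $p$, so taking an eigenspace $Y\mapsto Y^\chi$ is exact on $\Z_p[\Phi]$-modules. Put $e=\dim E(K)$. Thus $e=1$ if $k=K$, and $e=0$ otherwise. We fix a generator of $E(k)$. Over $k$ it identifies $E$ with $\Z/p\Z$ and $C$ with $\mu_p$.

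For a finite subgroup scheme $N$ of $J=A$ or $B$, put
$$\Sel(N):=\ker\Bigl(\coh^1(K,N)\to\prod_v\coh^1(K_v,J)\Bigr).$$

\subsection{The proofs}\label{su:pf}
In \cite{tan23} the local conditions defining $\Sel(E)$ are described by conductors, and $\Sel(E)$ is counted with ideles. The group $\Sel(C)$ is reached through Poitou--Tate duality and the local Leopoldt theorem, and the case $\nu\geq1$ through the Cassels--Tate pairing. A theorem of Monsky then reduces the statements on $\mu$-invariants to $d=1$.

We compute instead the \emph{index} of the localization map whose kernel is $\Sel(E)$. This requires only the orders of the local conditions. Since $\coh^2(K,E)=0$, the cokernel of the same map contains the obstruction to lifting Selmer classes along $\sV$. So one application of the snake lemma treats all $\nu$ at once (\S\ref{su:snake}). The group $\Sel(C)$ is bounded directly by Kummer theory. Propositions \ref{p:lower} and \ref{p:mu} follow on applying Proposition \ref{p:sel} over $K_n$ and dividing by $[K_n:K]$.

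The individual tools are not new. Descent by $\sF$ and $\sV$ goes back to Kramer \cite{kra77}, Voloch \cite{vol90} and Ulmer \cite{ulm91}. The count in Lemma \ref{l:V} is made for $p>3$ by Trihan and Wuthrich \cite[\S3]{tw11}; compare Schaefer \cite{sch96}. Lemma \ref{l:AS} is an elementary form of the Euler characteristic computation in \cite[\S III.8]{mil06} and \cite[\S5]{tw11}. Ghosh, Ray and Suzuki \cite{grs24} extend that computation and obtain the change of the total $\mu$-invariant under any isogeny, over the constant $\Z_p$-extension. Related computations for $p=2$ appear in \cite[\S9]{shu26}. Lemma \ref{l:count} is a standard estimate, in the manner of \cite{cm81}. Lemma \ref{l:control} follows the usual pattern of control theorems, as in \cite{tan10,tan23}, but here the local bound comes from factoring $p=\sV\sF$. The idea of reading the elementary $\mu$-invariants from the groups $\Sel_{p^\nu}$ of the layers is taken from \cite{tan23}. No result of that paper is used.

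\section{Local fields}\label{s:loc}

Fix a place $v$ and a minimal Weierstrass equation of $A$ at $v$. The twisted equation has the same type of reduction, so it is a minimal equation of $B$. Let $\cA$ and $\cB=\cA^{(p)}$ be the smooth loci of the two models. They are group schemes over $\cO_v$ with connected fibres. Put $c_v(A)=[A(K_v):\cA(\cO_v)]$, and similarly for $B$.

Since $\sF$ raises coordinates to the $p$th power, it maps $\cA(\F_v)$ bijectively onto $\cB(\F_v)$, and it induces an injection
\begin{equation}\label{e:comp}
A(K_v)/\cA(\cO_v)\hookrightarrow B(K_v)/\cB(\cO_v).
\end{equation}
By Lang's theorem and Hensel's lemma, $\coh^1(\cO_v,\cA)=0$. In particular, if $v$ is good, a class in $\coh^1(K_v,A)$ that is split by an unramified extension is trivial. Hence every class in $\coh^1(K,A)$ is trivial at almost all places. The same holds for $B$.

\subsection{The Verschiebung}\label{su:V}
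On the formal groups, $\sV$ is a power series $\sV(t)=a_vt+\cdots$. Its coefficients lie in $\cO_v$ because $\sV(t^p)=[p](t)$. The Hasse invariant $a_v$ is non-zero since $\sV$ is separable. Put $n_v=\ord_va_v$. Then $n_v=0$ exactly when the reduced formal group has height one, that is, when $v$ is ordinary.

For any Weierstrass equation of $A$, with differential $\omega$ and discriminant $\Delta$, write $\sV^*\omega=a\,\omega^{(p)}$. A change of equation that multiplies $\omega$ by $u$ multiplies $a$ by $u^{1-p}$ and $\Delta$ by $u^{-12}$. So $a^{12}/\Delta^{p-1}\in K^*$ does not depend on the equation. Its divisor $12\sum n_vv-(p-1)\Delta_{A/K}$ has degree zero, whence
\begin{equation}\label{e:hasse}
\sum_vn_v\log_pq_v=D .
\end{equation}

Let $W_v\simeq A(K_v)/\sV B(K_v)$ be the kernel of $\coh^1(K_v,E)\to\coh^1(K_v,B)$. Let $U_v\subset\coh^1(K_v,E)$ be the subgroup of unramified classes. As for any finite Galois module, $|U_v|=|E(K_v)|$.

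\begin{lemma}\label{l:V}
\textup{(a)} If $v$ is good, then $U_v\subset W_v$, with index $q_v^{n_v}$.

\textup{(b)} If $v$ is bad, then $W_v\subset U_v$, with index $c_v(B)/c_v(A)$. This ratio is $p$ if $v\in\eth_0$ and $1$ otherwise. If $v\in\eth$, then $W_v=0$.
\end{lemma}

\begin{proof}
For $i\geq1$ let $A^i\subset A(K_v)$ be the group of points of the formal group with parameter in $\pi_v^i\cO_v$. Its index is $c_v(A)\,|\cA(\F_v)|\,q_v^{i-1}$. Define $B^i$ likewise. If $i>n_v$, then $\sV(\pi_v^it)/(a_v\pi_v^i)\equiv t\pmod{\pi_v}$, so by Hensel's lemma $\sV$ maps $B^i$ bijectively onto $A^{i+n_v}$. Therefore
\begin{equation}\label{e:index}
\frac{|W_v|}{|U_v|}=\frac{|A(K_v)/\sV B(K_v)|}{|E(K_v)|}=\frac{[A(K_v):A^{i+n_v}]}{[B(K_v):B^i]}=q_v^{n_v}\,\frac{c_v(A)}{c_v(B)} .
\end{equation}
If $v$ is good, Lang's theorem gives $U_v\subset W_v$, and (a) follows.

Let $v$ be bad, with Tate period $Q\in K_v^*$ of valuation $b$. Over the unramified quadratic extension $K_v'$, the map $\sV$ is the natural surjection $(K'_v)^*/Q^{p\Z}\to(K'_v)^*/Q^\Z$. So $K'_v$ splits every class in $W_v$. Hence $W_v\subset U_v$, and \eqref{e:index} gives the index.

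The group $E$ is generated by the class of $Q$, on which the generator of $\Gal(K'_v/K_v)$ acts by $1$ in the split case and by $-1$ in the non-split case. So $v$ splits completely in $k$ if and only if the reduction is split or $p=2$. Thus $v\in\eth_0$ if and only if either the reduction is split, or $p=2$ and $b$ is odd. On the other hand, $(c_v(A),c_v(B))$ equals $(b,pb)$ in the split case and $(\gcd(2,b),\gcd(2,pb))$ in the non-split case \cite[\S IV.9]{sil94}. This gives the value of the ratio. Finally, for $v\in\eth$ the ratio equals $|E(K_v)|=|U_v|$, so $W_v=0$.
\end{proof}

\subsection{The Frobenius}\label{su:F}
Part (b) of the next lemma is needed only in \S\ref{su:mu}.

\begin{lemma}\label{l:F}
Let $w$ be a place of $k$ above $v$.

\textup{(a)} If $v\notin\eth_0$, every class in the kernel of $\coh^1(K_v,C)\to\coh^1(K_v,A)$ restricts to the class of a unit in $\coh^1(k_w,C)=k_w^*/(k_w^*)^p$.

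\textup{(b)} If $v$ is ordinary, the kernel of $\sF:\coh^1(K_v,A)\to\coh^1(K_v,B)$ has order at most $p$.
\end{lemma}

\begin{proof}
The relative Frobenius $\cA\to\cB$ is finite, flat and surjective. Let $\cC$ be its kernel. The Cartier dual of $\cC$ is finite over $\cO_v$, so our generator of $E(k)$ extends to an $\cO_w$-point of it. In other words, the identification $C=\mu_p$ extends to a homomorphism $\cC\to\mu_p$ over $\cO_w$.

(a) The class is the coboundary of a point of $B(K_v)/\sF A(K_v)$. Since $v\notin\eth_0$, we have $c_v(A)=c_v(B)$, so \eqref{e:comp} is bijective and the point can be chosen in $\cB(\cO_v)$. The class then comes from $\coh^1(\cO_v,\cC)$, and its restriction comes from $\coh^1(\cO_w,\mu_p)=\cO_w^*/(\cO_w^*)^p$.

(b) As $[k_w:K_v]$ is prime to $p$, we may assume that $K_v=k_w$. The geometric special fibre of $\cC$ is $\mu_p$, so the dual of $\cC$ is \'etale and $\cC\to\mu_p$ is an isomorphism. The kernel in question is the image of $\coh^1(K_v,C)=K_v^*/(K_v^*)^p$. The unit classes have index $p$ in this group, and they map to $\coh^1(K_v,A)$ through $\coh^1(\cO_v,\cA)=0$.
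\end{proof}

\section{Global fields}\label{s:global}

\subsection{Artin--Schreier theory}\label{su:AS}
For an $\F_p$-linear map $f$ with finite kernel and cokernel, put $\ind f=\dim\ker f-\dim\coker f$. The index is additive under composition. The group $\Sel(E)$ is the kernel of
$$\lambda:\coh^1(K,E)\longrightarrow\bigoplus_v\coh^1(K_v,E)/W_v .$$

\begin{lemma}\label{l:AS}
The map $\lambda$ has finite kernel and cokernel, and
$$\ind\lambda=D-|\eth_0|+e,\qquad\dim\Sel(E)\leq D+\hslash .$$
\end{lemma}

\begin{proof}
Define $\lambda_0$ like $\lambda$, with $U_v$ in place of $W_v$. We first show that $\ind\lambda_0=e$. Put $\wp(x)=x^p-x$. Restriction to $k$ and Artin--Schreier theory identify $\lambda_0$ with the $c^{-1}$-part of the natural map
$$k/\wp k\longrightarrow\bigoplus_wk_w/(\cO_w+\wp k_w).$$
Let $\F$ be the constant field of $k$, and define $H$ by the exact sequence
$$0\longrightarrow k/\F\longrightarrow\bigoplus_wk_w/\cO_w\longrightarrow H\longrightarrow0 .$$
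By Riemann--Roch, $H$ is finite. The operator $\wp$ acts on this sequence and commutes with $\Phi$. It is injective on the middle term, since it multiplies the order of a pole by $p$. The snake lemma gives the exact sequence
$$0\to H[\wp]\to k/(\F+\wp k)\to\bigoplus_wk_w/(\cO_w+\wp k_w)\to H/\wp H\to0 .$$
The $c^{-1}$-parts of the outer terms are the kernel and cokernel of an endomorphism of a finite group. So the $c^{-1}$-part of the middle map has index $0$. The surjection $k/\wp k\to k/(\F+\wp k)$ has kernel $\F/\wp\F$, which the trace identifies with the trivial $\Phi$-module $\F_p$. Hence $\ind\lambda_0=e$.

Both $\lambda$ and $\lambda_0$ are obtained from the map to $\bigoplus_v\coh^1(K_v,E)/(U_v\cap W_v)$ by composing with a surjection with finite kernel. By Lemma \ref{l:V} and \eqref{e:hasse},
$$\ind\lambda-\ind\lambda_0=\sum_v(\dim W_v-\dim U_v)=D-|\eth_0| .$$

Finally, consider $\Sel(E)\to\bigoplus_{v\text{ good}}W_v/U_v$. The target has dimension $D$. By Lemma \ref{l:V}(b), the classes in the kernel are unramified everywhere and trivial at $\eth$. Restriction to $k$ is injective, so the kernel has dimension at most $\hslash$.
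\end{proof}

\subsection{Kummer theory}\label{su:kummer}

\begin{lemma}\label{l:kummer}
We have $\dim\Sel(C)\leq\hslash+|\eth_0|$.
\end{lemma}

\begin{proof}
Let $S$ be the set of places of $k$ above $\eth$, let $\cO_S^*$ be the group of $S$-units, and let $\mathrm{Cl}_S$ be the divisor class group of $k$ modulo the places in $S$. This group is finitely generated, so $\dim\mathrm{Cl}_S[p]\leq\dim\mathrm{Cl}_S/p$. The latter equals $\hslash$ by unramified class field theory.

Restriction embeds $\Sel(C)$ in $(k^*/(k^*)^p)^c$. If $x\in k^*$ represents an element of the image, then by Lemma \ref{l:F}(a) its divisor away from $S$ has the form $p\mathfrak d$. The map $x\mapsto\mathfrak d$ induces a homomorphism $\Sel(C)\to\mathrm{Cl}_S[p]$, whose kernel lies in $(\cO_S^*\otimes\Z_p)^c/p$.

The valuations embed $\cO_S^*\otimes\Z_p$ in $\bigoplus_{v\in\eth}\Z_p[\Phi/\Phi_v]$, where $\Phi_v$ is the decomposition group. Since $c$ is faithful, it occurs once in $\Z_p[\Phi/\Phi_v]$ if $\Phi_v$ is trivial, and not at all otherwise. So $(\cO_S^*\otimes\Z_p)^c$ is free of rank at most $|\eth_0|$.
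\end{proof}

\subsection{The comparison of Selmer groups}\label{su:snake}

\begin{proof}[Proof of Proposition \ref{p:sel}]
Let $N$ be the kernel of $p^\nu\sV:B\to A$. We have exact sequences
$$0\to E\to N\xrightarrow{\ \sV\ }A_{p^\nu}\to0,\qquad0\to N\to B_{p^{\nu+1}}\xrightarrow{\ p^\nu\sV\ }C\to0 .$$
Since $C(K)=0$, the second one yields the exact sequence
\begin{equation}\label{e:second}
0\to\Sel(N)\to\Sel_{p^{\nu+1}}(B/K)\to\Sel(C).
\end{equation}

For the first one, let $T$ be the image of the coboundary $A_{p^\nu}(K)\to\coh^1(K,E)$. It is cyclic and killed by $p$. It vanishes if $e=0$, because $\sF$ embeds $A_p(K)$ in $E(K)$. So $\dim T\leq e$. A field of characteristic $p$ has $p$-cohomological dimension at most one \cite[\S II.2.2]{ser97}, so $\coh^2(K,E)=0$. We obtain a commutative diagram with exact rows
$$\xymatrix@C=1.1pc{
0\ar[r]&\coh^1(K,E)/T\ar[r]\ar[d]^-{\lambda}&\coh^1(K,N)\ar[r]\ar[d]&\coh^1(K,A_{p^\nu})\ar[r]\ar[d]&0\\
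0\ar[r]&\bigoplus_v\coh^1(K_v,E)/W_v\ar[r]&\bigoplus_v\coh^1(K_v,B)\ar[r]^-{\sV}&\bigoplus_v\coh^1(K_v,A).&}$$
The snake lemma gives the exact sequence
\begin{equation}\label{e:first}
0\to\Sel(E)/T\to\Sel(N)\to\Sel_{p^\nu}(A/K)\to\coker\lambda .
\end{equation}
By \eqref{e:second} and \eqref{e:first},
$$\ind\lambda-e\ \leq\ \log_p\frac{|\Sel_{p^{\nu+1}}(B/K)|}{|\Sel_{p^\nu}(A/K)|}\ \leq\ \dim\Sel(E)+\dim\Sel(C).$$
By Lemmas \ref{l:AS} and \ref{l:kummer}, the left side is $D-|\eth_0|$ and the right side is at most $D+2\hslash+|\eth_0|$.
\end{proof}

\subsection{The $\mu$-invariants}\label{su:mu}
For two sequences, write $x_n\approx y_n$ if $x_n-y_n=\mathrm O(p^{n(d-1)})$. A place of $K$ that does not split completely in $L$ has infinite decomposition group, so the number of places of $K_n$ above it is $\approx0$. For $Z$ as in \S\ref{su:main}, put
$$\ell_\nu(Z):=\length_R(Z_R/p^\nu Z_R)=\rho\nu+\sum_i\min(\nu,\alpha_i).$$
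These numbers determine $Z_R$ up to isomorphism.

\begin{lemma}\label{l:count}
If $M$ is a finitely generated $\Lambda$-module killed by $p^\nu$, then its coinvariants satisfy $\log_p|M_{\Gamma_n}|\approx p^{nd}\length_RM_R$.
\end{lemma}

\begin{proof}
Suppose first that $M_R=0$. Then $M$ is also killed by an element prime to $p$, so it has Krull dimension at most $d-1$. Let $\mathfrak m$ be the maximal ideal of $\Lambda=\Z_p[[t_1,\dots,t_d]]$. Since $(1+t_i)^{p^n}-1\equiv t_i^{p^n}\pmod p$, the module $M_{\Gamma_n}$ is a quotient of $M/\mathfrak m^{\nu dp^n}M$. The Hilbert--Samuel polynomial of $M$ has degree at most $d-1$, so $\log_p|M_{\Gamma_n}|\approx0$.

In general, choose $M'=\bigoplus_i\Lambda/p^{\beta_i}$ with $M'_R\simeq M_R$. The lemma is clear for $M'$. Clearing denominators, we find maps $M\to M'$ and $M'\to M$ whose cokernels fall under the first case. Taking coinvariants is right exact, so $\log_p|M_{\Gamma_n}|\approx\log_p|M'_{\Gamma_n}|$.
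\end{proof}

\begin{lemma}\label{l:control}
The $\Lambda$-module $X$ is finitely generated, and for each fixed $\nu$,
$$\log_p|\Sel_{p^\nu}(A/K_n)|\approx p^{nd}\,\ell_\nu(X).$$
The same holds for $B$ and $X^{(p)}$.
\end{lemma}

\begin{proof}
Since $B$ satisfies the same hypotheses as $A$, it suffices to treat $A$. For a place $w$ of $K_n$, choose a place of $L$ above it and let $L_w$ be the union of the completions of the layers there. Let $\mathcal H_w$ be the kernel of $\coh^1(K_{n,w},A)\to\coh^1(L_w,A)$. It vanishes if $w$ splits completely in $L$, and also if $w$ is good and unramified in $L$. The remaining places are ordinary, and their number is $\approx0$.

We claim that $|\mathcal H_w[p]|\leq p^{d+2}$ for ordinary $w$. If $x\in\mathcal H_w[p]$, then $\sF x$ is killed by $\sV$, so it is the image of some $\xi\in\coh^1(K_{n,w},E)$. Over a layer that splits $x$, the class $\xi$ becomes unramified, by Lemma \ref{l:V}. Hence $\xi$ is split by the compositum of $L_w$ and the maximal unramified extension of $K_{n,w}$. The Galois group of this compositum over $K_{n,w}$ is topologically generated by $d+1$ elements. So there are at most $p^{d+1}$ possibilities for $\xi$, and hence for $\sF x$. Lemma \ref{l:F}(b) now gives the claim. It follows that $|\mathcal H_w[p^\nu]|\leq p^{\nu(d+2)}$.

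Let $\mathcal S_n\subset\coh^1(K_n,A_{p^\nu})$ be the preimage of $\Sel_{p^\nu}(A/L)$. The quotient $\mathcal S_n/\Sel_{p^\nu}(A/K_n)$ embeds in $\bigoplus_w\mathcal H_w[p^\nu]$. By the Hochschild--Serre spectral sequence, the kernel and cokernel of $\mathcal S_n\to\Sel_{p^\nu}(A/L)^{\Gamma_n}$ embed in $\coh^i(\Gamma_n,A_{p^\nu}(L))$ for $i=1,2$. Since $\Gamma_n\simeq\Z_p^d$, these groups have order at most $p^{\nu\binom di}$. Thus, if $M$ is the dual of $\Sel_{p^\nu}(A/L)$, every $M_{\Gamma_n}$ is finite and
$$\log_p|\Sel_{p^\nu}(A/K_n)|\approx\log_p|M_{\Gamma_n}| .$$
By Nakayama's lemma, $M$ is finitely generated. The map $\Sel_{p^\nu}(A/L)\to\Sel_{p^\infty}(A/L)[p^\nu]$ is surjective, with finite kernel $A_{p^\infty}(L)/p^\nu$. So $X/p^\nu X$ is a submodule of finite index in $M$. Hence $X$ is finitely generated and $\length_RM_R=\ell_\nu(X)$. Now apply Lemma \ref{l:count}.
\end{proof}

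We shall also use the Deuring--Shafarevich formula \cite{crw84}. If $Y'\to Y$ is a Galois cover of smooth projective connected curves over $\bar\F_p$, whose group $G$ is a $p$-group, then the $p$-ranks $\gamma'$ and $\gamma$ of the Jacobians satisfy
\begin{equation}\label{e:DS}
\gamma'-1=|G|(\gamma-1)+\sum_{y\in Y'}(e_y-1),
\end{equation}
where $e_y$ is the ramification index.

\begin{proof}[Proof of Propositions \ref{p:lower} and \ref{p:mu}]
Let $D_n$, $\eth_{0,n}$ and $\hslash_n$ be the invariants of \S\ref{su:main} for $A/K_n$. By semistability, $D_n=p^{nd}D$. Up to $\approx$, only the bad places that split completely in $L$ contribute to $\eth_{0,n}$, so $|\eth_{0,n}|\approx p^{nd}|\eth_1|$. Apply Proposition \ref{p:sel} over $K_n$, divide by $p^{nd}$ and let $n\to\infty$. By Lemma \ref{l:control}, for every $\nu\geq0$,
\begin{equation}\label{e:limit}
-|\eth_1|\leq\ell_{\nu+1}(X^{(p)})-\ell_\nu(X)-D\leq|\eth_1|+2\liminf_n\frac{\hslash_n}{p^{nd}} .
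\end{equation}
The left inequality for $\nu=0$ proves Proposition \ref{p:lower}.

In both cases of Proposition \ref{p:mu} we have $\eth_1=\emptyset$. We check that $\dim\mathfrak w_n/p\approx0$, which implies $\hslash_n\approx0$.

In case (a), the Galois group of $kK_n\bar\F_p/k\bar\F_p$ is a $p$-group of order at most $p^{n(d-1)}$, and the number of branch points is bounded. By \eqref{e:DS}, the $p$-rank $\gamma_n$ of $kK_n$ is $\approx0$, and we have $\dim\mathfrak w_n/p\leq1+\gamma_n$.

In case (b), view $\Hom(\mathfrak w_n,\Z/p\Z)$ as the group of unramified characters of $G_{kK_n}$. Restriction to $kL$ maps it to $\Hom(\mathfrak w_L,\Z/p\Z)^{\Gamma_n}$, with kernel inside $\Hom(\Gamma_n,\Z/p\Z)$. So $\dim\mathfrak w_n/p\leq d+\dim(\mathfrak w_L/p)_{\Gamma_n}$, which is $\approx0$ by Lemma \ref{l:count}.

Both ends of \eqref{e:limit} therefore vanish. For $\nu=0$ we get $\ell_1(X^{(p)})=D$, so $X_R^{(p)}$ has $D$ cyclic summands. For general $\nu$ we get
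$$\ell_\nu(X)=\ell_{\nu+1}(X^{(p)})-\ell_1(X^{(p)})=\ell_\nu(pX^{(p)}),$$
so $X_R\simeq pX_R^{(p)}$.
\end{proof}

\subsection{Two examples}\label{su:ex}
These concern only the formulation of the results.

\subsubsection{The error term depends on $\nu$}
Let $A$ be an ordinary curve defined over $\F_p$. Choose $q$ such that $A(\F_q)$ has a point of order $p^2$, and let $K=\F_q(t)$. Then $B=A$, $k=K$, $D=0$ and $\hslash=1$. We have $\dim\Sel(E)\leq1$ by Lemma \ref{l:AS}, and $\Sel(C)=0$ by the proof of Lemma \ref{l:kummer}. So the Tate--Shafarevich group has no $p$-torsion, and $\Sel_{p^\nu}(A/K)=A(\F_q)/p^\nu$. Thus $\epsilon(1)=1$, while $\epsilon(\nu)=0$ for large $\nu$.

\subsubsection{Condition \textup{(b)} does not imply torsion}
Let $p=5$, $K=\F_5(u)$, $s=u^3$ and $K'=\F_5(s)$. Take
$$A:\ y^2+xy=x^3+2s^2,\qquad\Delta=1/j=-2s^2(1-s^2).$$
Over $K'$ the reduction is multiplicative at $s=0,\pm1$ (split at $0$), of type $\mathrm{IV}^*$ at $\infty$, and good ordinary elsewhere. Over $K$ it becomes good at $\infty$. The tame extension $k/K$ is unramified at ordinary places and split at $u=0$, so $k=K$.

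Let $L'/K'$ be the $\Z_5$-extension given by the Witt vector equation $\mathrm{Frob}(z)-z=[1/s]$, and put $L=L'K$. The extension $L'/K'$ is totally ramified at $0$, unramified elsewhere, and inert at $\pm1$. Hence $\eth_1=\emptyset$. By \eqref{e:DS} every $K_n$ has $p$-rank zero, so $\mathfrak w_L=\Z_5$. Thus (b) holds.

Let $\chi\neq1$ be a character of finite order of $\Gal(L'/K')$. It is ramified only at the multiplicative place $0$. The standard formulas for local constants \cite[\S\S3--4]{tat79} therefore give the root number
$$w(A/K',\chi)=w(\chi)^2\prod_{v\neq0}\chi(\mathrm{Frob}_v)^{f_v}\,w_v(A),$$
where $f_v$ is the conductor exponent of $A$. The involution $s\mapsto-s$ preserves $A$ and inverts $\chi$. So $w(\chi)^2=1$, the factors at $\pm1$ cancel, and $\chi(\mathrm{Frob}_\infty)=1$. What remains is the root number of type $\mathrm{IV}^*$, which is $\bigl(\frac{-3}{5}\bigr)=-1$ \cite[Theorem 3.1]{cch05}. Hence $L(A/K',\chi,1)=0$.

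By \cite{kt03}, an abelian variety over $K'$ with finite $p^\infty$-Selmer group has non-zero central $L$-value. Apply this to the isogeny factors of the Weil restriction of $A$ from the $n$th layer of $L'/K'$ that belong to the characters of order $5,5^2,\dots,5^n$. It shows that $\Sel_{5^\infty}(A/K_n)$ has corank at least $n$. The kernel of restriction to $L$ lies in $\coh^1(\Gamma_n,A_{5^\infty}(L))$, which has corank at most one. So $X\otimes_{\Z_5}\Q_5$ has infinite dimension, and neither $X$ nor $X^{(p)}$ is torsion.

\end{document}
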